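\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\mathcal{H}^{d-1}}
\newcommand{\hp}{\mathcal{H}_\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sm}{\setminus}
\newcommand{\ove}{\overline}
\newcommand{\dod}{\partial_D\Omega}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Relaxation for epitaxially strained films]{A short proof of the relaxation theorem for epitaxially strained films in linear elasticity}
\author{Claude}
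\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the relaxation theorem of Crismale and Friedrich for epitaxially strained films in linear elasticity, and of the accompanying compactness and existence results. It uses no convergence of jump sets, no functions with infinite values, no Korn--Poincar\'e inequality and no density theorem, and the base of the film need not be star-shaped. Recovery profiles are obtained by integrating a cut-off function along vertical lines. The same lemmas give the relaxation theorem for material voids.
\end{abstract}

\maketitle

\section{Introduction}

A stressed crystal can release elastic energy by changing its shape, at the price of additional surface energy. The resulting stress driven rearrangement instabilities \cite{AT,Gr} include the roughening of a film grown on a mismatched substrate and the formation of voids in a loaded solid. In variational models, thin grooves may close up along minimizing sequences and leave cracks behind. The energy therefore has to be relaxed.

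For films in two dimensions this was done by {\sc Bonnetier and Chambolle} \cite{BC}, see also \cite{FFLM}. In higher dimensions, energies that control the full gradient were treated by {\sc Chambolle and Solci} \cite{CS} for films and by {\sc Braides, Chambolle, and Solci} \cite{BCS} for voids. Linear elasticity in arbitrary dimension was settled by {\sc Crismale and Friedrich} \cite{CF}, in the space $GSBD$ of {\sc Dal Maso} \cite{DM}. Later work derives these models from nonlinear elasticity \cite{FKZ} and proves existence for a model without graph constraint \cite{KP}.

Our aim is a simpler proof of the central result of \cite{CF}, the relaxation theorem for films. A film with profile $h\colon\omega\to[0,M]$ and displacement $u$, prescribed on the substrate, has the energy
\[
G(u,h)=\int_{\{0<x_d<h(x')\}}f(e(u))\dd x+\int_\omega\sqrt{1+|\nabla h|^2}\dd x'.
\]
We prove the following results.

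\textbf{(a) Relaxation of $G$} (Theorem \ref{thm:G}, which is \cite[Theorem 2.4]{CF}). The relaxed energy counts the generalized graph of $h$ once and the vertical cuts above the jump set of $u$ twice. We allow any bounded Lipschitz domain $\omega$.

\textbf{(b) Compactness and minimizers} (Theorem \ref{thm:comp}, which is \cite[Theorem 2.5]{CF}). Sequences of bounded energy are precompact, and equilibrium configurations of given volume exist.

\textbf{(c) Material voids} (Theorem \ref{thm:F}). As a by-product we recover \cite[Proposition 2.1, Theorems 2.2 and 2.3]{CF}. We do not revisit the phase-field approximation \cite[Theorem 2.6]{CF}.

Let us describe the arguments and their origins.

\textbf{(a)} In \cite{CF} the lower inequality rests on a new convergence of sets, $\sigma^p_{\rm sym}$-convergence, and on its compactness theorem. We use instead the weak$^*$ limit $\mu$ of the area measures of the graphs. The slicing argument of \cite{BCS,CF} shows that $\mu$ has density at least $2$ on interior jumps (see \cite{KP} for a similar use of a limit measure). We apply this to countably many upward translates of the displacements. Such translates already appear in \cite{CS,CF}.

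The upper inequality is the harder part. In \cite{CF} it combines two lemmas of \cite{CS} on approximating graphs from below, the Korn--Poincar\'e inequality of \cite{CCF}, estimates from \cite{CCdens}, and an isoperimetric classification of cubes. We need none of these. We return to interpolation on a randomly translated grid, which is due to {\sc Chambolle} \cite{Ch} and was developed in \cite{Iu}, and we use it in the simplicial form of {\sc Conti, Focardi, and Iurlano} \cite{CFI}. A grid is also used in \cite{CS}, but the cubes whose edges meet the crack need not form a vertical set, as noted in \cite[Subsection 6.1]{CF}. Two observations remove the difficulty. First, the cubes whose edges \emph{lie in the uncracked material} automatically form a subgraph. Second, any cut-off function supported in a subgraph yields, by vertical integration, a profile inside that subgraph, at no extra surface cost. Hence the sharp surface energy can be produced with no regard for the graph constraint.

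\textbf{(b)} We integrate the strain along nearly vertical lines issuing from the substrate, as is done for uniformly Lipschitz profiles in \cite[Appendix B]{CGP}. A bound on the area suffices, because lines tilted by $\tau$ reach all of the film except for a volume of order $\tau$. This replaces the space $GSBD^p_\infty$ of \cite{CF}.

\textbf{(c)} The same lemmas apply, with the coarea formula in place of vertical integration.

Section \ref{sec:main} states the results and Section \ref{sec:prel} lists the facts that we quote. Section \ref{sec:tools} proves three lemmas, from which the results on films follow in Section \ref{sec:films}. Section \ref{sec:voids} treats voids and is not needed for films. The appendix deals with negligible sets in the definition of the vertical cuts.

\section{Setting and main results}\label{sec:main}

Let $d\ge2$ and $1<p<\infty$. We fix a convex function $f\colon\mathbb M^{d\times d}\to[0,\infty)$ with $f(0)=0$ and
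\[
c_1|\zeta^T+\zeta|^p\le f(\zeta)\le c_2(|\zeta^T+\zeta|^p+1),
\]
where $c_1,c_2>0$, and a datum $u_0\in W^{1,p}(\R^d;\R^d)$. (A datum given only on the substrate is first extended.) By $L^0$ we denote the space of measurable functions with convergence in measure. For a set $S$, we write $S^0$ and $S^1$ for its points of density $0$ and $1$, and $\partial^*S=\R^d\sm(S^0\cup S^1)$.

\subsection{Energies on subgraphs: epitaxially strained films}

Let $\omega\subset\R^{d-1}$ be a bounded Lipschitz domain, $M>0$, and $\Omega=\omega\times(-1,M+1)$. Writing $x=(x',x_d)$, we set
\[
\Omega_h=\{x\in\Omega: x_d<h(x')\},\qquad \Omega_h^+=\Omega_h\cap\{x_d>0\}.
\]
We define
\[
G(u,h)=\int_{\Omega_h^+}f(e(u))\dd x+\int_\omega\sqrt{1+|\nabla h|^2}\dd x'
\]
if $h\in C^1(\omega;[0,M])$, $u|_{\Omega_h}\in W^{1,p}(\Omega_h;\R^d)$, $u=0$ in $\Omega\sm\Omega_h$, and $u=u_0$ in $\omega\times(-1,0)$. Otherwise $G(u,h)=+\infty$. Let $\ove G$ be the lower semicontinuous envelope of $G$ in $L^0(\Omega;\R^d)\times L^1(\omega;[0,M])$.

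We call $(u,h)$ \emph{admissible} if $h\in BV(\omega;[0,M])$, $u=u\chi_{\Omega_h}\in GSBD^p(\Omega)$, and $u=u_0$ in $\omega\times(-1,0)$. Its set of \emph{vertical cuts} is
\[
\Sigma_u=\Omega_h^1\cap\bigcup_{q\in\mathbb Q,\ q\ge0}(J_u+qe_d).
\]

\begin{theorem}[Relaxation of $G$]\label{thm:G}
If $(u,h)$ is admissible, then
\begin{equation}\label{eq:G}
\ove G(u,h)=\int_{\Omega_h^+}f(e(u))\dd x+\hd(\Omega\cap\partial^*\Omega_h)+2\hd(\Sigma_u).
\end{equation}
Otherwise $\ove G(u,h)=+\infty$. If $0<\int_\omega h<M|\omega|$, there is a recovery sequence with $\int_\omega h_n=\int_\omega h$.
\end{theorem}

In \cite{CF} the last term is written as $2\hd(J_u'\cap\Omega_h^1)$, where $J':=J+[0,\infty)e_d$. This expression is sensitive to $\hd$-negligible changes of $J_u$. The two formulations are related as follows.

\begin{proposition}[Vertical cuts]\label{prop:cuts}
For every admissible pair,
\[
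\hd(\Sigma_u)=\min\big\{\hd(J'\cap\Omega_h^1):\hd(J\triangle J_u)=0\big\}.
\]
If $p\ge2$, the minimum is attained at the pointwise defined jump set $J=J_u$.
\end{proposition}

Thus for $p\ge2$ formula \eqref{eq:G} is literally the one in \cite{CF}. For $p<2$ their formula has to be read with a suitable representative of $J_u$, since it can fail for the pointwise one (Remark \ref{rem:example}). Proposition \ref{prop:cuts} is proved in the appendix and is not used elsewhere.

\begin{theorem}[Compactness and existence]\label{thm:comp}
If $\sup_nG(u_n,h_n)<\infty$, then a subsequence of $(u_n,h_n)$ converges in $L^0\times L^1$ to an admissible pair. For $0<m<M|\omega|$, the functional $\ove G$ has a minimizer under the constraint $\int_\omega h=m$, and the minimum equals the constrained infimum of $G$.
\end{theorem}

\subsection{Energies on function--set pairs: material voids}\label{sec:mainvoids}

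Now let $\Omega\subset\R^d$ be any bounded Lipschitz domain. Let $\dod\subset\partial\Omega$ be relatively open, possibly empty, with $\hd(\ove{\dod}\sm\dod)=0$. For a norm $\varphi$ on $\R^d$ and a rectifiable set $K$ with normal $\nu_K$, put $\hp(K)=\int_K\varphi(\nu_K)\dd\hd$. We define
\[
F(u,E)=\int_{\Omega\sm E}f(e(u))\dd x+\hp\big(\partial E\cap(\Omega\cup\dod)\big)
\]
if $E\subset\Omega$ has Lipschitz boundary, $u|_{\Omega\sm\ove E}\in W^{1,p}(\Omega\sm\ove E;\R^d)$, $u=0$ in $E$, and $\tr u=\tr u_0$ on $\dod\sm\ove E$. Otherwise $F(u,E)=+\infty$. Let $\ove F$ be its lower semicontinuous envelope for the convergence of $(u,\chi_E)$ in $L^0\times L^1$.

\begin{theorem}[Relaxation of $F$ and existence]\label{thm:F}
If $E$ has finite perimeter and $u=u\chi_{E^0}\in GSBD^p(\Omega)$, then $\ove F(u,E)=\int_{\Omega\sm E}f(e(u))\dd x+\mathcal P(u,E)$, where
\begin{align*}
\mathcal P(u,E)={}&\hp\big(\partial^*E\cap(\Omega\cup\dod)\big)+2\hp(J_u\cap E^0)\\
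&+2\hp\big(\{\tr u\ne\tr u_0\}\cap(\dod\sm\partial^*E)\big).
\end{align*}
Otherwise $\ove F(u,E)=+\infty$. If $|E|>0$, there is a recovery sequence with $|E_n|=|E|$. For $0<m\le|\Omega|$, the functional $\ove F$ has a minimizer under the constraint $|E|=m$.
\end{theorem}

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Throughout, $U\subset\R^d$ is bounded and open, and $|S|$ is the Lebesgue measure of $S$. Rectifiable means Borel and countably $(\hd,d-1)$-rectifiable. Negligible means $\hd$-negligible. We fix a radial mollifier $\rho\in C_c^\infty(B_1)$ with $\rho(0)>0$ and set $\rho_r=r^{-d}\rho(\cdot/r)$. Constants $C_d$ depend only on $d$.

\subsection{Sets of finite perimeter}
We use the basic theory of $BV$ functions from \cite{AFP}. If $K$ is rectifiable, $\vartheta\ge0$ is Borel and $|\xi|=1$, the area formula reads
\begin{equation}\label{eq:area}
\int_{\xi^\perp}\ \sum_{x\in K\cap(y+\R\xi)}\vartheta(x)\dd y=\int_K\vartheta\,|\nu_K\cdot\xi|\dd\hd.
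\end{equation}
If $S$ has finite perimeter in $U$, then for every $\xi$ and almost every line $\ell$ parallel to $\xi$ the following holds \cite[Theorems 3.61 and 3.108]{AFP}.
\begin{itemize}
\item[(S1)] The set $\ell\cap U\cap\partial^*S$ is finite. Each component of $(\ell\cap U)\sm\partial^*S$ lies in $S^0$ or in $S^1$, and the type changes at each point of $U\cap\partial^*S$.
\end{itemize}

\subsection{$GSBD$ functions}
For a line $y+\R\xi$ with $|\xi|=1$, let $\hat w(t)=w(y+t\xi)\cdot\xi$. A measurable $w\colon U\to\R^d$ belongs to $GSBD(U)$ if there is a finite measure $\lambda$ on $U$ with the following property for every $\xi$. Almost all slices $\hat w$ are in $SBV_{\rm loc}$, and the measures $|\hat w'|\,\mathcal L^1+(|[\hat w]|\wedge1)\,\mathcal H^0\mres J_{\hat w}$, integrated over $y\in\xi^\perp$, are bounded by $\lambda$.

By \cite[Sections 5--9]{DM}, such a function has traces on Lipschitz boundaries, a rectifiable approximate jump set $J_w$ with jump $[w]$ and normal $\nu_w$, and an approximate symmetric gradient $e(w)$. For every $\xi$ and almost every line parallel to $\xi$,
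\begin{itemize}
\item[(S2)] $\hat w'=e(w)\xi\cdot\xi$ a.e., and $\hat w$ jumps exactly at the points of $J_w$ with $[w]\cdot\xi\ne0$.
\end{itemize}
By Fubini's theorem, almost every $\xi$ satisfies $[w]\cdot\xi\neq0$ $\hd$-a.e.\ on $J_w$.

The space $GSBD^p(U)$ consists of those $w$ with $e(w)\in L^p$ and $\hd(J_w)<\infty$. As one sees on slices, it is stable under sums, under multiplication by characteristic functions of sets of finite perimeter, and under extension by zero across a Lipschitz boundary. It contains the zero extension of any $w\in W^{1,p}(O;\R^d)$ if $O\subset U$ is open and $\hd(U\cap\partial O)<\infty$.

\begin{theorem}[{\cite[Theorem 11.3]{DM}}]\label{thm:DM}
Let $w_n\in GSBD^p(U)$ satisfy
\begin{equation}\label{eq:bound}
\sup\nolimits_n\big(\|e(w_n)\|_{L^p(U)}+\hd(J_{w_n})\big)<\infty
\end{equation}
and $\lim_{R\to\infty}\sup_n|\{|w_n|>R\}|=0$. Then a subsequence converges a.e.\ to some $w\in GSBD^p(U)$, and $e(w_n)\rightharpoonup e(w)$ in $L^p$.
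\end{theorem}

In \cite{DM} the last hypothesis reads $\sup_n\int\psi(|w_n|)<\infty$ for some increasing, continuous and unbounded $\psi$. To obtain this, choose $R_j\uparrow\infty$ with $\sup_n|\{|w_n|>R_j\}|\le2^{-j}$ and let $\psi(R_j)=j$. The hypothesis holds in particular if $w_n$ converges in measure.

\subsection{Lipschitz domains}
Every bounded Lipschitz domain $O$ has a smooth, compactly supported vector field $X_O$ such that, for all small $t>0$,
\begin{equation}\label{eq:field}
B_t(x+tX_O(x))\subset O\quad(x\in\ove O),\qquad B_t(x-tX_O(x))\cap\ove O=\emptyset\quad(x\in\partial O).
\end{equation}
This is standard, see e.g.\ \cite{HMT}. Indeed, locally a constant vector $\xi_j$ works, namely a large multiple of the graph direction, or $0$ in the interior. Let $X_O=\sum_j\theta_j\xi_j$ for a subordinate partition of unity. For $|b|<1$, the point $x\pm tX_O(x)+tb$ is reached from $x$ by the successive steps $t\theta_j(x)(\pm\xi_j+b)$, and each nonzero step ends on the required side of $\partial O$.

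\section{A lower bound and two approximation lemmas}\label{sec:tools}

For films only the Euclidean norm $\varphi$ is needed, in which case $\hp=\hd$.

\subsection{The lower bound}
The first lemma is a local form of \cite[Theorem 5.1]{CF}. Its proof follows the slicing method used there and in \cite{BCS}.

\begin{lemma}[Lower bound]\label{lem:lower}
Let $S_n\subset U$ have equibounded perimeter in $U$. Let $w_n\in GSBD^p(U)$ satisfy \eqref{eq:bound}, with $J_{w_n}\sm\partial^*S_n$ negligible. Suppose that $\chi_{S_n}\to\chi_S$ and $w_n\to w$ in measure, and that $\hp\mres\partial^*S_n$ converges weakly$^*$ in $U$ to $\mu$. Then $w\in GSBD^p(U)$, and in $U$
\[
\mu\ge\hp\mres\partial^*S,\qquad \mu\ge2\,\hp\mres(J_w\cap S^1).
\]
\end{lemma}

\begin{proof}
Theorem \ref{thm:DM} gives $w\in GSBD^p(U)$, and the first inequality is the lower semicontinuity of the perimeter. For the second we may assume that $w_n$ and $\chi_{S_n}$ converge a.e. Fix an open ball $B\subset\subset U$, a unit vector $\xi$ and $\eps>0$. We claim that, for almost every line $\ell$ parallel to $\xi$,
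\begin{equation}\label{eq:line}
2\,\#(J_{\hat w}\cap S^1\cap B)\le\liminf_n\Big(\#(\ell\cap B\cap\partial^*S_n)+\eps\int_{\ell\cap B}|e(w_n)|^p\Big).
\end{equation}
Pass to a subsequence that realizes the lower limit, assumed finite. Let $t$ be a point counted on the left. By (S1), every small interval $I\subset\ell$ centred at $t$ lies in $S^1\cap B$. Suppose that, for infinitely many $n$, the interval $I$ contains at most one point of $\partial^*S_n$. Then $\chi_{S_n}$ vanishes on one side of such a point, while $\chi_{S_n}\to1$ a.e.\ on $I$. So for large such $n$ the middle half $I'$ of $I$ misses $\partial^*S_n$. By (S2), $\hat w_n\in W^{1,p}(I')$, with derivatives bounded in $L^p$. Since $\hat w_n\to\hat w$ a.e.,
\begin{equation}\label{eq:nojump}
\hat w\in W^{1,p}(I'),
\end{equation}
which contradicts $t\in J_{\hat w}$. Hence $I$ eventually contains two points of $\partial^*S_n$. Taking disjoint intervals around the points $t$ proves \eqref{eq:line}.

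Integrate \eqref{eq:line} over the lines, use Fatou's lemma and \eqref{eq:area}, and let $\eps\to0$. With $\varphi^*$ the dual norm, we get for almost every $\xi$ and all $B$
\[
2\int_{J_w\cap S^1\cap B}|\nu_w\cdot\xi|\dd\hd\le\liminf_n\int_{B\cap\partial^*S_n}|\nu_{S_n}\cdot\xi|\dd\hd\le\varphi^*(\xi)\,\mu(\ove B).
\]
So the density of $\mu$ with respect to $\hd\mres(J_w\cap S^1)$ is at least $2|\nu_w\cdot\xi|/\varphi^*(\xi)$. The supremum over a countable dense set of such $\xi$ is $2\varphi(\nu_w)$.
\end{proof}

\subsection{A cut-off function}
The second lemma produces the sharp surface energy and involves no displacement. It combines one-sided approximation of sets by mollification \cite{CT} with the thickening of cracks used in \cite{BCS}.

\begin{lemma}[Cut-off]\label{lem:cut}
Let $\Omega$ be a bounded Lipschitz domain, let $S\subset\Omega$ have finite perimeter, and let $\Sigma\subset\ove\Omega$ be rectifiable with $\hd(\Sigma)<\infty$. For every $\eps>0$ there is a Lipschitz function $v\colon\R^d\to[0,1]$ with
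\begin{gather}
\int_\Omega|v-\chi_S|\dd x+\int_{(\Omega\cap\partial^*S)\cup\Sigma}v\dd\hd+\int_{\partial\Omega\sm\Sigma}|v-\tr\chi_S|\dd\hd\le\eps,\label{eq:cut1}\\
\int_\Omega\varphi(\nabla v)\dd x\le\hp(\Omega\cap\partial^*S)+2\hp(\Sigma\cap\Omega)+\hp(\Sigma\cap\partial\Omega)+\eps.\label{eq:cut2}
\end{gather}
One can also require $v=1$ on a given compact subset of the interior of $S\sm\Sigma$.
\end{lemma}

\begin{proof}
\emph{Step 1: The boundary of $S$.} Let $P=\hp(\Omega\cap\partial^*S)$. Extend $\chi_S$ from $\Omega$ to $\phi\in BV(\R^d;[0,1])$ with $|D\phi|(\partial\Omega)=0$ \cite[Proposition 3.21]{AFP}, and let $\phi_r=\phi*\rho_r$. By Jensen's inequality, $\limsup_{r\to0}\int_\Omega\varphi(\nabla\phi_r)\le P$. Outside a negligible set, $\phi_r\to\frac12$ on $\Omega\cap\partial^*S$ and $\phi_r\to\tr\chi_S$ on $\partial\Omega$ \cite[Corollary 3.80]{AFP}.

The functions $\alpha_r=(2\phi_r-1)^+$ and $\tilde\alpha_r=(2\phi_r)\wedge1$ both tend to $\chi_S$ in $L^1(\Omega)$, and $\varphi(\nabla\alpha_r)+\varphi(\nabla\tilde\alpha_r)=2\varphi(\nabla\phi_r)$ a.e. Lower semicontinuity, applied to $\tilde\alpha_r$, gives $\limsup_{r\to0}\int_\Omega\varphi(\nabla\alpha_r)\le P$. Moreover, outside a negligible set, $\alpha_r\to0$ on $\Omega\cap\partial^*S$ and $\alpha_r\to\tr\chi_S$ on $\partial\Omega$.

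\emph{Step 2: The set $\Sigma$.} Choose finitely many disjoint compact sets $C_i\subset\Sigma$ with $\hd(\Sigma\sm\bigcup_iC_i)<\eps$, each contained in a Lipschitz graph $\Gamma_i=\{\gamma_i=0\}$. Here $\gamma_i(x)=x_d-\psi_i(x')$ in rotated coordinates. We arrange that either $C_i\subset\Omega$, or $C_i\subset\partial\Omega$ and $\Omega$ coincides with $\{\gamma_i>0\}$ near $C_i$. Take $\zeta_i\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on $C_i$, with disjoint supports so close to the $C_i$ that $\sum_i\hd((\Gamma_i\cap\supp\zeta_i)\sm C_i)<\eps$. Set
\[
\beta_r=1-\sum\nolimits_i\zeta_i\,(1-|\gamma_i|/r)^+.
\]
Then $\beta_r=0$ on $\bigcup_iC_i$, and $\beta_r\to1$ outside $\bigcup_i(\Gamma_i\cap\supp\zeta_i)$. The terms of $\nabla\beta_r$ containing $\nabla\zeta_i$ are $O(r)$ in $L^1$. By Fubini's theorem, each side of $\Gamma_i$ contributes
\[
\frac1r\int_{\{0<\pm\gamma_i<r\}}\zeta_i\,\varphi(\nabla\gamma_i)\dd x\longrightarrow\int_{\Gamma_i}\zeta_i\,\varphi(\nu_{\Gamma_i})\dd\hd
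\]
to $\int\varphi(\nabla\beta_r)$. If $C_i\subset\partial\Omega$, only one side lies in $\Omega$.

For small $r$, the product $v=\alpha_r\beta_r$ has all the required properties, with a constant multiple of $\eps$ in place of $\eps$.
\end{proof}

\subsection{Interpolation on a grid}
The third lemma smooths the displacement, at a surface cost that carries a non-sharp constant and a weight $\vartheta$. We will take $\vartheta=v+\eps$, which makes this cost small by \eqref{eq:cut1}. The vector field $X$ serves only to handle the boundary.

\begin{lemma}[Interpolation]\label{lem:grid}
Let $S\subset U$ have finite perimeter in $U$ and let $w\in GSBD^p(U)$. Let $\Sigma\subset U$ be rectifiable, with $\hd(\Sigma)<\infty$ and $(J_w\cap S^1)\sm\Sigma$ negligible. Put
\[
K=(U\cap\partial^*S)\cup\Sigma,\qquad D=(U\cap S^1)\sm\Sigma.
\]
Let $\Omega\subset U$ be open, and let $X$ be a smooth vector field on $\R^d$, bounded together with $\nabla X$, such that
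\[
B^k(x):=B_{1/k}\big(x+X(x)/k\big)\subset U\qquad\text{for all $x\in\ove\Omega$ and all large $k\in\mathbb N$.}
\]
Let $\vartheta$ be bounded and Lipschitz on $\R^d$, with $\inf\vartheta>0$. Then for large $k$ there are $w_k\in C^\infty(\R^d;\R^d)$ and Lipschitz functions $a_k\colon\R^d\to[0,1]$ such that:
\begin{itemize}
\item[(i)] $w_k\to w$ and $a_k\to\chi_S$ in measure in $\Omega$;
\item[(ii)] $\int_{\Omega\cap\{a_k>0\}}|e(w_k)-e(w)|^p\dd x\to0$;
\item[(iii)] $\int_\Omega\vartheta|\nabla a_k|\dd x\le C_d\int_K\vartheta\dd\hd$;
\item[(iv)] for $x\in\ove\Omega$, we have $a_k(x)=1$ if $B^k(x)\subset D$, and $w_k(x)=0$ if $w=0$ a.e.\ in $B^k(x)$;
\item[(v)] if $X$ is independent of $x_d$ and $U\cap(D-qe_d)\subset D$ for all rational $q>0$, then $a_k$ is nonincreasing in $x_d$ on $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend Borel representatives of $w$ and $e(w)$ by zero outside $U$. Put $\delta=1/((d+3)k)$ and $\Phi(x)=x+X(x)/k$. For large $k$, the map $\Phi$ is a diffeomorphism of $\R^d$, and it tends to the identity in $C^1$. Fix $L$, independent of $k$, with $B^k(x)\subset B_{L\delta}(x)$.

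\emph{Step 1: Choice of the grid.} For $y\in[0,1)^d$, consider the closed cubes of the grid with nodes $b\in\delta(y+\mathbb Z^d)$. The \emph{skeleton} $\sk Q$ of a cube $Q$ is the union of all segments joining two of its vertices. A cube $Q\subset U$ is \emph{good} if $\sk Q\subset D$, and \emph{cut} if $\sk Q$ meets $K$. Let $A$ be the union of the good cubes. Divide every cube into $d!$ simplices in the standard (Freudenthal) way, and let $\bar w$ be the continuous piecewise affine function equal to $w$ at the nodes.

By Fubini's theorem, (S1) and (S2), the following hold for almost every $y$. The function $w$ is approximately continuous at the nodes. The skeleton of a cube $Q\subset U$ that is not cut lies entirely in $S^0$ or entirely in $D$. For each edge $[b,b+\delta\xi]$ of a simplex in a good cube, we have on that simplex
\begin{equation}\label{eq:edge}
e(\bar w)\xi\cdot\xi=\frac{(w(b+\delta\xi)-w(b))\cdot\xi}{\delta}=\int_0^1e(w)(b+t\delta\xi)\,\xi\cdot\xi\dd t.
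\end{equation}
Consider the three quantities
\begin{align*}
R_1&=\int_A|e(\bar w)-e(w)|^p\dd x,\qquad\qquad R_2=\delta^{d-1}\sum_{Q\text{ cut}}\min_Q\vartheta,\\
R_3&=\int_\Omega\ \sum_{|b-x|<L\delta}\Big(|w(b)-w(x)|\wedge1+|\chi_{S^1}(b)-\chi_{S}(x)|\Big)\dd x.
\end{align*}
We estimate their means over $y$, using that the mean of $\delta^d\sum_b\Psi(b)$ is $\int_{\R^d}\Psi$ for $\Psi\ge0$.

A symmetric matrix $T$ is determined by the numbers $T\xi\cdot\xi$, where $\xi$ runs over the edges of a simplex. Applying this to $T=e(\bar w)(x)-e(w)(x)$ and using \eqref{eq:edge}, we find
\[
R_1\le C\,\delta^d\sum_b\int_{[0,1]^d}\int_{\sk[0,1]^d}|e(w)(b+\delta s')-e(w)(b+\delta s)|^p\dd\mathcal H^1(s')\dd s.
\]
So the mean of $R_1$ is at most $C\sup_{|s|\le\sqrt d\,\delta}\|e(w)(\cdot+s)-e(w)\|_{L^p}^p$, which tends to $0$.

For a cut cube, $\min_Q\vartheta\le\sum_{x\in K\cap\sk Q}\vartheta(x)$. By \eqref{eq:area},
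\[
\int_{\R^d}\ \sum_{x\in K\cap[b,b+\delta\xi]}\vartheta(x)\dd b=\delta\int_K\vartheta\,|\nu_K\cdot\xi|\dd\hd.
\]
Summing over the segments of a skeleton bounds the mean of $R_2$ by $C_d\int_K\vartheta\dd\hd$.

In the mean of $R_3$, the sum becomes $\delta^{-d}\int_{B_{L\delta}(x)}\dd b$. This mean tends to $0$ by approximate continuity and dominated convergence.

By Markov's inequality we can choose $y=y_k$, with the properties above, such that each $R_i$ is at most four times its mean. Thus
\begin{equation}\label{eq:R}
R_1\to0,\qquad R_2\le C_d\int_K\vartheta\dd\hd,\qquad R_3\to0.
\end{equation}

\emph{Step 2: The function $a_k$.} Define
\[
a_k(x)=\big(\delta^{-1}\dist(\Phi(x),\R^d\sm A)-1\big)^+\wedge1.
\]
Say that a cube is \emph{near} $x\in\ove\Omega$ if it meets $\ove B_{2\delta}(\Phi(x))$. Such cubes lie in $B^k(x)\subset U$. If all of them are good then $a_k(x)=1$, which gives the first part of (iv). If none is good then $a_k(x)=0$.

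Let $N_k$ be the set of $x\in\Omega$ with a cut cube near $x$. Each cut cube $Q$ accounts for a part of $N_k$ of volume at most $C_d\delta^d$, on which $\vartheta\le2\min_Q\vartheta$ for large $k$. Hence
\begin{equation}\label{eq:N}
\int_{N_k}\vartheta\dd x\le C_d\,\delta R_2,\qquad\text{and so}\quad|N_k|\to0.
\end{equation}
For $x\in\Omega\sm N_k$, the skeletons of the cubes near $x$ form a connected set, which therefore lies in $D$ or in $S^0$. Thus $a_k(x)=\chi_{S^1}(b)$ for every vertex $b$ of these cubes. It follows that $\|a_k-\chi_S\|_{L^1(\Omega)}\le|N_k|+R_3\to0$, and that $\nabla a_k=0$ a.e.\ in $\Omega\sm N_k$. Since $|\nabla a_k|\le2/\delta$, property (iii) follows from \eqref{eq:R} and \eqref{eq:N}.

Under the assumptions of (v), a cube in $U$ lying vertically below a good cube is good, because $\delta$ is rational. Let $x$ and $x-te_d$ be in $\Omega$, with $t>0$. If $B_r(\Phi(x))\subset A$ and $r\le2\delta$, it follows that $B_r(\Phi(x-te_d))=B_r(\Phi(x))-te_d\subset A$. This proves (v).

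\emph{Step 3: The function $w_k$.} Let $W=\bar w*\rho_\delta$. We evaluate at $x$ the first order Taylor polynomial of $W$ at $\Phi(x)$:
\[
w_k(x)=W(\Phi(x))-\tfrac1k\nabla W(\Phi(x))X(x).
\]
For every constant vector $c$ we have $|w_k(x)-c|\le C\max_b|w(b)-c|$, where $b$ runs over the vertices of the cubes near $x$. With $c=w(x)$ and $R_3\to0$ this completes (i). With $c=0$ it completes (iv).

When $w_k$ is differentiated, the terms containing $\nabla W\,\nabla X$ cancel. Together with the identity $\partial_j\partial_lW_i=\partial_je_{il}(W)+\partial_le_{ij}(W)-\partial_ie_{jl}(W)$, this gives
\[
|\nabla w_k-(\nabla W)\circ\Phi|\le C\delta\,|\nabla^2W|\circ\Phi\le C\delta\,|\nabla e(W)|\circ\Phi.
\]
Let $T_k=e(\bar w)$ on $A$ and $T_k=e(w)$ elsewhere. Then $T_k\to e(w)$ in $L^p(\R^d)$ by \eqref{eq:R}. If $a_k(x)>0$, then $\ove B_\delta(\Phi(x))$ lies in the interior of $A$. Hence
\[
|e(w_k)-(\rho_\delta*T_k)\circ\Phi|\le C\,|\delta\nabla\rho_\delta*T_k|\circ\Phi\qquad\text{on }\{a_k>0\}.
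\]
In $L^p(\R^d)$ we have $\rho_\delta*T_k\to e(w)$ and, since $\int\nabla\rho=0$, also $\delta\nabla\rho_\delta*T_k\to0$. Both limits persist after composition with $\Phi$. This proves (ii).
\end{proof}

\section{Functionals on subgraphs}\label{sec:films}

Here $\Omega=\omega\times(-1,M+1)$. To a pair $(u,h)$ we associate $w=(u-u_0)\chi_{\Omega_h^+}$, extended by zero to $\omega\times\R$. If $(u,h)$ is admissible, we put
\[
\Sigma=\Omega_h^1\cap\bigcup_{q\in\mathbb Q,\ q\ge0}(J_w+qe_d)\ \subset\ \{x_d\ge0\}.
\]
A point of $\Omega$ below a point of $\Omega_h^1$ is again in $\Omega_h^1$. Moreover $J_w$ and $J_u$ agree in $\Omega_h^1$ up to a negligible set, since $u_0$ is a Sobolev function. Hence $\Sigma\triangle\Sigma_u$ is negligible.

\subsection{Relaxation of $G$}
We prove Theorem \ref{thm:G}.

\smallskip\noindent\textbf{The lower inequality.}
Let $(u_n,h_n)\to(u,h)$. We may assume that the energies $G(u_n,h_n)$ are finite and have a finite limit, and that the area measures of the graphs of $h_n$ converge weakly$^*$ in $\Omega$ to some $\mu$. Then $h\in BV(\omega)$. By Theorem \ref{thm:DM}, the pair $(u,h)$ is admissible and $e(u_n)\rightharpoonup e(u)$ in $L^p(\Omega)$. Since $f$ is convex and $f(0)=0$,
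\[
\int_{\Omega_h^+}f(e(u))\dd x\le\liminf_n\int_{\Omega_{h_n}^+}f(e(u_n))\dd x.
\]
The function $w_n$ associated to $(u_n,h_n)$ is of class $W^{1,p}$ in $\{x_d<h_n(x')\}$. So for each $q\ge0$ the translate $w_n(\cdot-qe_d)$ is of class $W^{1,p}$ in $\Omega_{h_n}$. Lemma \ref{lem:lower} applies with $S_n=\Omega_{h_n}$ to
\[
w_n(\cdot-qe_d)\chi_{\Omega_{h_n}}\longrightarrow w(\cdot-qe_d)\chi_{\Omega_h}.
\]
It gives $\mu\ge\hd\mres\partial^*\Omega_h$ and $\mu\ge2\hd\mres((J_w+qe_d)\cap\Omega_h^1)$. The measure $\mu$ does not depend on $q$, so $\mu\ge2\hd\mres\Sigma$ by countable additivity. As $\Sigma$ and $\partial^*\Omega_h$ are disjoint,
\[
\hd(\Omega\cap\partial^*\Omega_h)+2\hd(\Sigma)\le\mu(\Omega)\le\liminf_n\int_\omega\sqrt{1+|\nabla h_n|^2}\dd x'.
\]

\smallskip\noindent\textbf{The upper inequality.}
Let $(u,h)$ be admissible, and assume that $\mathcal P:=\hd(\Omega\cap\partial^*\Omega_h)+2\hd(\Sigma)$ is finite.

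\emph{Step 1: Vertical integration.} Fix $\eps>0$, and let $v$ be given by Lemma \ref{lem:cut} for $\Omega_h$ and $\Sigma$. Apply Lemma \ref{lem:grid} to $w$ and $\Sigma$ with
\begin{gather*}
U=\omega\times(-2,M+2),\qquad S=U\cap\{x_d<h(x')\},\\
X(x)=(X_\omega(x'),-1),\qquad\vartheta=v+\eps.
\end{gather*}
Then $K=(\Omega\cap\partial^*\Omega_h)\cup\Sigma$, and the assumptions of (v) hold by the definition of $\Sigma$. For $x\in\ove\Omega$ with $x_d\le0$ we have $B^k(x)\subset\omega\times(-2,0)$, so $a_k(x)=1$ and $w_k(x)=0$ by (iv). Define the Lipschitz functions
\[
z_k=v\,a_k,\qquad g_k(x')=-1+\int_{-1}^{M+1}z_k(x',t)\dd t.
\]
If $x\in\Omega$ and $a_k(x)=0$, then $z_k$ vanishes above $x$ by (v), and so $g_k(x')\le x_d$. In other words,
\begin{equation}\label{eq:inclusion}
\Omega_{g_k}\subset\{a_k>0\}.
\end{equation}
By (i) and \eqref{eq:cut1}, for large $k$,
\[
\|g_k-h\|_{L^1(\omega)}\le\|z_k-\chi_{\Omega_h}\|_{L^1(\Omega)}\le2\eps.
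\]
For a.e.\ $x'$,
\[
\int_{-1}^{M+1}\nabla z_k(x',t)\dd t=\big(\nabla g_k(x'),\ z_k(x',M+1)-z_k(x',-1)\big).
\]
Since $z_k=v$ on the bottom face and $0\le z_k\le v$ on the top face, \eqref{eq:cut1} shows that the last component is within $\eps$ of $-1$ in $L^1(\omega)$. Hence, by \eqref{eq:cut2}, (iii) and \eqref{eq:cut1},
\begin{align*}
\int_\omega\sqrt{1+|\nabla g_k|^2}\dd x'&\le\eps+\int_\Omega|\nabla v|\dd x+\int_\Omega v|\nabla a_k|\dd x\\
&\le\mathcal P+2\eps+C_d\,\eps\,(1+\hd(K)).
\end{align*}
Now take $\eps=1/n$ and $k=k(n)$ large, and relabel. By (i), (ii) and \eqref{eq:inclusion}, we obtain Lipschitz functions $g_n\to h$ in $L^1(\omega)$ and smooth functions $w_n\to w$ in measure, vanishing in $\omega\times(-1,0]$, with
\begin{equation}\label{eq:almost}
\limsup_n\int_\omega\sqrt{1+|\nabla g_n|^2}\dd x'\le\mathcal P,\qquad\int_{\Omega_{g_n}}|e(w_n)-e(w)|^p\dd x\to0.
\end{equation}

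\emph{Step 2: The constraints.} Set $w_n=0$ for all $x_d\le0$, and let
\[
\tilde g_n=(g_n+t_n)^+\wedge M,\qquad\tilde w_n=w_n(\cdot-t_n^+e_d).
\]
If no volume is prescribed, take $t_n=0$. If $m=\int_\omega h\in(0,M|\omega|)$ is prescribed, choose $t_n$ by continuity such that $\int_\omega\tilde g_n=m$. Then $t_n\to0$, because $\int_\omega(h+t)^+\wedge M$ is larger than $m$ for $t>0$ and smaller for $t<0$.

In both cases $\tilde g_n\to h$, $\tilde w_n\to w$, $|\nabla\tilde g_n|\le|\nabla g_n|$, and $\Omega^+_{\tilde g_n}-t_n^+e_d\subset\Omega_{g_n}$ for large $n$. By the continuity of translations in $L^p$, \eqref{eq:almost} holds with $\tilde g_n$, $\Omega^+_{\tilde g_n}$, $\tilde w_n$ in place of $g_n$, $\Omega_{g_n}$, $w_n$.

Finally, mollify $\tilde g_n$, which is Lipschitz on $\R^{d-1}$. If the volume is prescribed, restore it by a convex combination with the constant $0$ or $M$. This gives smooth functions $h_n$ with values in $[0,M]$, as close to $\tilde g_n$ in $W^{1,1}(\omega)$ as we wish. Since $\tilde w_n\in W^{1,p}(\Omega;\R^d)$, we can choose them so that \eqref{eq:almost} holds for $h_n$, $\Omega_{h_n}^+$, $\tilde w_n$.

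Let $u_n=(u_0+\tilde w_n)\chi_{\Omega_{h_n}}$. Then $u_n=u_0$ in $\omega\times(-1,0)$, $u_n\to u$ in measure, and $e(u_n)\chi_{\Omega_{h_n}^+}\to e(u)\chi_{\Omega_h^+}$ in $L^p$. The elastic energies converge by the growth condition on $f$, so $(u_n,h_n)$ is a recovery sequence. \qed

\subsection{Compactness and minimizers}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $G(u,h)\le\Lambda$. Constants $C$ may depend on $\Lambda$ and on the data, but not on $(u,h)$. Fix $\tau\in(0,1)$ and $\xi=(\xi',1)$ with $|\xi'|\le\tau$. Call $x\in\Omega_h^+$ \emph{visible} if $x-t\xi\in\Omega_h$ for all $t\in[0,x_d]$.

Suppose that $x$ is not visible and $\dist(x',\partial\omega)>M\tau$. Then the function $t\mapsto h(x'-t\xi')-x_d+t$, which is positive at $0$, has a first zero in $(0,x_d]$. There its derivative $1-\nabla h\cdot\xi'$ is nonpositive. So $x$ lies in the image of $\{\nabla h\cdot\xi'\ge1\}\times[0,M]$ under the map $(y',t)\mapsto(y',h(y'))+t\xi$. On that set the Jacobian is $|1-\nabla h\cdot\xi'|\le\tau|\nabla h|$. Hence the points that are not visible have measure at most
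\[
M\,\big|\{x'\in\omega:\dist(x',\partial\omega)\le M\tau\}\big|+M\tau\int_\omega|\nabla h|\dd x'\le C\tau.
\]
For almost every visible $x$,
\[
w(x)\cdot\xi=\int_0^{x_d}e(w)(x-t\xi)\,\xi\cdot\xi\dd t.
\]
So the integral of $|w\cdot\xi|$ over the visible points is at most $2M\|e(w)\|_{L^1}\le C$.

Use this for $\xi=e_d$ and $\xi=e_d+\tau e_i$, $i<d$. Outside a set of measure $C\tau$, the function $w$ has $L^1$ norm at most $C/\tau$. Choosing $\tau=R^{-1/2}$, we obtain
\[
|\{|w|>R\}|\le C\tau+\frac{C}{\tau R}\le CR^{-1/2}\qquad\text{for }R>1.
\]
Thus Theorem \ref{thm:DM} applies to $(u_n)$, and compactness in $BV(\omega)$ applies to $(h_n)$. The limit is admissible.

By Theorem \ref{thm:G}, the functionals $G$ and $\ove G$ have the same infimum under the constraint $\int_\omega h=m$. It is finite, as a flat profile shows. Any limit point of a constrained minimizing sequence for $G$ is therefore a constrained minimizer of $\ove G$.
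\end{proof}

\section{Functionals on function--set pairs}\label{sec:voids}

We prove Theorem \ref{thm:F}, in the setting of Subsection \ref{sec:mainvoids}. Fix an open ball $B^*\supset\ove\Omega$ and let $U_0=B^*\sm(\partial\Omega\sm\dod)$. To $(u,E)$ we associate $w=(u-u_0)\chi_{\Omega\sm E}$, extended by zero to $B^*$. If $E$ has finite perimeter and $u\in GSBD^p(\Omega)$, then
\[
\mathcal P(u,E)=\hp(U_0\cap\partial^*E)+2\hp(\Sigma_0),\qquad\Sigma_0:=U_0\cap J_w\cap E^0.
\]

\subsection{Relaxation of $F$}\leavevmode

\smallskip\noindent\textbf{The lower inequality.}
Let $(u_n,E_n)\to(u,E)$ with bounded energy. By the Dirichlet condition, $(U_0\cap J_{w_n})\sm\partial^*E_n$ is negligible. Lemma \ref{lem:lower}, applied along a subsequence in $U_0$ with $S_n=U_0\sm E_n$, bounds the surface term. Theorem \ref{thm:DM} and convexity bound the elastic term.

\smallskip\noindent\textbf{The upper inequality.}
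\emph{Step 1: A diffuse void.} Fix $\eps\in(0,1)$. Constants $C$ in this step are independent of $\eps$ and $k$. Let $v$ be given by Lemma \ref{lem:cut} for $\Omega\sm E$ and $\Sigma_0$. Then $\int_{\partial^*E\cup\Sigma_0}v\dd\hd\le\eps$ and
\[
\mathcal Q(v):=\int_\Omega\varphi(\nabla v)\dd x+\int_{\dod}(1-v)\varphi(\nu_\Omega)\dd\hd\le\mathcal P(u,E)+C\eps.
\]
Choose a compact set $\Gamma\subset\partial\Omega\sm\ove{\dod}$ with $\hd(\partial\Omega\sm(\dod\cup\Gamma))\le\eps$. Let $\sigma$ be smooth, equal to $1$ near $\Gamma$ and to $-1$ on $\dod$. By \eqref{eq:field}, we may apply Lemma \ref{lem:grid} with
\[
U=B^*\sm\Gamma,\quad S=U\sm E,\quad\Sigma=U\cap J_w\cap E^0,\quad X=\sigma X_\Omega,\quad\vartheta=v+\eps.
\]
Since $\hd(K\sm(\partial^*E\cup\Sigma_0))\le\eps$, we have $\int_K\vartheta\dd\hd\le C\eps$. By \eqref{eq:field} and (iv), $a_k=1$ and $w_k=0$ on $\dod$. Hence $\mathcal Q(va_k)\le\mathcal P(u,E)+C\eps$.

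A diagonal choice gives Lipschitz functions $z_n\colon\R^d\to[0,1]$ and smooth functions $w_n$, vanishing on $\dod$, such that $z_n\to\chi_{\Omega\sm E}$ and $w_n\to w$ in measure in $\Omega$, and
\begin{equation}\label{eq:diffuse}
\limsup_n\mathcal Q(z_n)\le\mathcal P(u,E),\qquad\int_{\Omega\cap\{z_n>0\}}|e(w_n)-e(w)|^p\dd x\to0.
\end{equation}

\emph{Step 2: Lipschitz level sets.} Fix $\eta\in(0,\frac12)$ and put $\tilde z_n=(z_n-\Lambda r\chi_\Omega)*\rho_r$. By \eqref{eq:field}, $-X_\Omega\cdot\nu_\Omega\ge1$ $\hd$-a.e.\ on $\partial\Omega$. So for $x\in\partial\Omega$ and small $r$,
\[
r\,X_\Omega(x)\cdot\nabla(\chi_\Omega*\rho_r)(x)\ge\frac r2\int_{\partial\Omega}\rho_r(x-y)\dd\hd(y)\ge c>0.
\]
Choose $\Lambda=\Lambda_n$ so large that $X_\Omega\cdot\nabla\tilde z_n<0$ on $\partial\Omega$ for all small $r$. Then choose $r=r_n$ so small that $\tilde z_n-z_n$ has norm less than $\eta/n$ both in $L^\infty(\R^d)$ and in $W^{1,1}(\Omega)$.

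For every regular value $s$ of $\tilde z_n$, the set $\Omega\cap\{\tilde z_n<s\}$ is Lipschitz. Indeed, near a point $x\in\partial\Omega$ with $\tilde z_n(x)=s$, it is the intersection of two Lipschitz epigraphs in the same direction $X_\Omega(x)$. By Sard's theorem and the coarea formula, there is a regular value $s_n\in(\eta,1-\eta)$ such that $E_n=\Omega\cap\{\tilde z_n<s_n\}$ satisfies
\[
\hp\big(\partial E_n\cap(\Omega\cup\dod)\big)\le(1-2\eta)^{-1}\mathcal Q(\tilde z_n).
\]
Moreover $\chi_{E_n}\to\chi_E$ and $\Omega\sm E_n\subset\{z_n>0\}$. Let $u_n=(u_0+w_n)\chi_{\Omega\sm E_n}$. By \eqref{eq:diffuse}, $e(u_n)\to e(u)$ in $L^p$. Letting $\eta\to0$ proves the upper inequality.

\emph{Step 3: The volume constraint.} If $|E|=|\Omega|$, the constant sequence $(0,\Omega)$ works. If $0<|E|<|\Omega|$, take a small ball $B\subset\subset\Omega$ centred on $\partial^*E$, and a concentric ball $B'\subset\subset B$ with $0<|E\cap B|<|B'|$. Replacing $(u,E)$ by $(u\chi_{\Omega\sm B},E\sm B)$ raises the energy by at most $2\hp(\partial B)$. For the new pair, $J_w\cap B$ is negligible and can be discarded. By the last assertion of Lemma \ref{lem:cut} and by (iv), we can then arrange $z_n=1$ on $B'$.

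Thus $E_n\cap B'=\emptyset$, and $|E|-|E_n|\to|E\cap B|\in(0,|B'|)$. Add to $E_n$ a ball of the missing volume, compactly contained in $B'$, and set $u_n=0$ there. This costs at most $\hp(\partial B)$. Shrinking $B$ and taking a diagonal sequence concludes the construction.

\subsection{Minimizers for $\ove F$}
As in \cite{CF}, we use here the compactness theorem \cite[Theorem 1.1]{CCcomp}, which is needed nowhere else. It states that, under \eqref{eq:bound} alone and along a subsequence, the set $A_\infty=\{|w_n|\to\infty\}$ has finite perimeter, and there is $w\in GSBD^p(U)$ with $w_n\to w$ a.e.\ in $U\sm A_\infty$ and $e(w_n)\rightharpoonup e(w)$ in $L^p(U\sm A_\infty)$.

Let $(u_n,E_n)$ be a minimizing sequence for $F$ with $|E_n|=m$. By Step 3, its energies tend to the constrained infimum of $\ove F$. We may assume $\chi_{E_n}\to\chi_E$ a.e., and we apply the quoted theorem in $U_0$ to the associated functions $w_n$. Then $A_\infty\subset\Omega\sm E$ up to a null set. Redefine $w=-u_0$ on $A_\infty$, and let $u=(u_0+w)\chi_{\Omega\sm E}$. Since $u=0$ on $A_\infty$, the elastic term is lower semicontinuous along the sequence.

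For the surface term, observe as in \cite{CCcomp} that $\int_{\mathbb S^{d-1}}\int_{A_\infty}(1+|w_n\cdot\xi|)^{-1}\dd x\dd\xi\to0$. So along a subsequence $|w_n\cdot\xi|\to\infty$ a.e.\ in $A_\infty$, for almost every $\xi$. The slicing argument in Lemma \ref{lem:lower} uses the convergence of $w_n$ only to obtain \eqref{eq:nojump}. There $\hat w_n$ has bounded oscillation on $I'$, so up to a null set $I'$ lies either outside $A_\infty$ or inside it. In the first case \eqref{eq:nojump} follows as before, and in the second it holds because $\hat w=-\hat u_0$. Hence $\ove F(u,E)\le\lim_nF(u_n,E_n)$, and $(u,E)$ is a minimizer. \qed

\appendix
\section{Auxiliary results on the vertical cuts}

\begin{proof}[Proof of Proposition \ref{prop:cuts}]
If $J\triangle J_u$ is negligible, then $J'$ contains $\Sigma_u$ up to a negligible set. So we may assume $\hd(\Sigma_u)<\infty$. Let $s=p\wedge2$ and
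\[
N=\Big\{x\in\Omega:\ r^{s-d}\int_{B_r(x)}|e(u)|^s\to\infty\text{ as }r\to0\Big\}.
\]
By \cite[Theorem 2.56]{AFP}, $\mathcal H^{d-s}(N)=0$. Hence $N$ is negligible, and for $p\ge2$ so is $N+\R e_d$. It therefore suffices to show that $(J_u\sm N)'\cap D$ is negligible, where $D=\Omega_h^1\sm\Sigma_u$.

Let $K=(\Omega\cap\partial^*\Omega_h)\cup\Sigma_u$. By the same theorem, $\hd$-a.e.\ $\bar x\in D$ satisfies $\hd(K\cap B_r(\bar x))=o(r^{d-1})$. Suppose that such a point has the form $\bar x=x+te_d$ with $x\in J_u$ and $t\ge0$. We show that $x\in N$.

Choose a unit vector $\xi$ with $\xi\cdot\nu_u(x)\ne0$ and $c:=\frac12|[u](x)\cdot\xi|>0$. For $y\perp\nu_u(x)$ with $|y|<r$, let $\ell_y=x+y+[-r,r]\xi$. We say ``most $y$'' if the exceptions have measure $o(r^{d-1})$. Take a rational $q\ge0$ with $|q-t|<r$. The segments $\ell_y+qe_d$ lie in $B_{3r}(\bar x)$. For most $y$ they miss $K$ and, as $\bar x\in\Omega_h^1$, are not contained in $\Omega_h^0$. By (S1) they then lie in $D$. Hence $\ell_y\subset D$, and $\ell_y$ misses $J_u$.

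Fix $\eta\in(0,1)$. Since $x\in J_u$, for most $y$ the function $u\cdot\xi$ has essential oscillation at least $c$ on $x+y+[-\eta r,\eta r]\xi$. By (S2) and H\"older's inequality, $\int_{\ell_y}|e(u)|^s\ge c^s(2\eta r)^{1-s}$ for most $y$. Integrating in $y$ gives
\[
\liminf_{r\to0}\,r^{s-d}\int_{B_{2r}(x)}|e(u)|^s\ge c'\eta^{1-s},
\]
with $c'>0$ independent of $\eta$. Letting $\eta\to0$, we get $x\in N$.
\end{proof}

\begin{remark}\label{rem:example}
For $p<2$ the choice of representative matters. Let $d=2$, $h\equiv M$, $u_0=0$, $\bar x\in\Omega_h^+$ and $1<\beta<1/(p-1)$. Take $\zeta\in C_c^\infty(\Omega_h^+)$ equal to $1$ near $\bar x$, and set
\[
u(x)=\zeta(x)\,T\Big(\frac{x_1-\bar x_1}{|x-\bar x|^\beta}\Big)e_1,\qquad T(t)=(t\vee(-1))\wedge1.
\]
On a small circle $\partial B_r(\bar x)$, the gradient is $O(r^{-\beta})$ and is supported on arcs of length $O(r^\beta)$. So $u\in W^{1,p}(\Omega;\R^2)$, while $J_u=\{\bar x\}$ and $\mathcal H^1(J_u'\cap\Omega_h^1)=M-\bar x_2>0$. With the pointwise jump set, the formula would give $\ove G(u,h)>G(u,h)$, which is impossible.
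\end{remark}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AT} R.~J.~Asaro, W.~A.~Tiller, \emph{Interface morphology development during stress corrosion cracking: Part I. Via surface diffusion}, Metall. Trans. 3 (1972), 1789--1796.

\bibitem{BC} E.~Bonnetier, A.~Chambolle, \emph{Computing the equilibrium configuration of epitaxially strained crystalline films}, SIAM J. Appl. Math. 62 (2002), 1093--1121.

\bibitem{BCS} A.~Braides, A.~Chambolle, M.~Solci, \emph{A relaxation result for energies defined on pairs set-function and applications}, ESAIM Control Optim. Calc. Var. 13 (2007), 717--734.

\bibitem{Ch} A.~Chambolle, \emph{An approximation result for special functions with bounded deformation}, J. Math. Pures Appl. 83 (2004), 929--954.

\bibitem{CCF} A.~Chambolle, S.~Conti, G.~Francfort, \emph{Korn--Poincar\'e inequalities for functions with a small jump set}, Indiana Univ. Math. J. 65 (2016), 1373--1399.

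\bibitem{CCdens} A.~Chambolle, V.~Crismale, \emph{A density result in $GSBD^p$ with applications to the approximation of brittle fracture energies}, Arch. Ration. Mech. Anal. 232 (2019), 1329--1378.

\bibitem{CCcomp} A.~Chambolle, V.~Crismale, \emph{Compactness and lower semicontinuity in $GSBD$}, J. Eur. Math. Soc. 23 (2021), 701--719.

\bibitem{CGP} A.~Chambolle, A.~Giacomini, M.~Ponsiglione, \emph{Crack initiation in elastic bodies}, arXiv:math/0510592.

\bibitem{CS} A.~Chambolle, M.~Solci, \emph{Interaction of a bulk and a surface energy with a geometrical constraint}, SIAM J. Math. Anal. 39 (2007), 77--102.

\bibitem{CT} G.~E.~Comi, M.~Torres, \emph{One-sided approximation of sets of finite perimeter}, Rend. Lincei Mat. Appl. 28 (2017), 181--190.

\bibitem{CFI} S.~Conti, M.~Focardi, F.~Iurlano, \emph{Approximation of fracture energies with $p$-growth via piecewise affine finite elements}, ESAIM Control Optim. Calc. Var. 25 (2019); arXiv:1706.01735.

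\bibitem{CF} V.~Crismale, M.~Friedrich, \emph{Equilibrium configurations for epitaxially strained films and material voids in three-dimensional linear elasticity}, Arch. Ration. Mech. Anal. 237 (2020), 1041--1098. Numbering as in arXiv:1910.03845.

\bibitem{DM} G.~Dal Maso, \emph{Generalised functions of bounded deformation}, J. Eur. Math. Soc. 15 (2013), 1943--1997.

\bibitem{FFLM} I.~Fonseca, N.~Fusco, G.~Leoni, M.~Morini, \emph{Equilibrium configurations of epitaxially strained crystalline films: existence and regularity results}, Arch. Ration. Mech. Anal. 186 (2007), 477--537.

\bibitem{FKZ} M.~Friedrich, L.~Kreutz, K.~Zemas, \emph{Geometric rigidity in variable domains and derivation of linearized models for elastic materials with free surfaces}, arXiv:2107.10808.

\bibitem{Gr} M.~A.~Grinfeld, \emph{The stress driven instability in elastic crystals: mathematical models and physical manifestations}, J. Nonlinear Sci. 3 (1993), 35--83.

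\bibitem{HMT} S.~Hofmann, M.~Mitrea, M.~Taylor, \emph{Geometric and transformational properties of Lipschitz domains, Semmes--Kenig--Toro domains, and other classes of finite perimeter domains}, J. Geom. Anal. 17 (2007), 593--647.

\bibitem{Iu} F.~Iurlano, \emph{A density result for $GSBD$ and its application to the approximation of brittle fracture energies}, Calc. Var. Partial Differential Equations 51 (2014), 315--342.

\bibitem{KP} Sh.~Yu.~Kholmatov, P.~Piovano, \emph{Existence of minimizers for the SDRI model in $\R^n$: wetting and dewetting regimes with mismatch strain}, arXiv:2305.10304.

\end{thebibliography}

\end{document}
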